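\documentclass[11pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\s}{\mathfrak s}
\newcommand{\HH}{\mathcal H}
\newcommand{\TT}{\mathcal T}
\newcommand{\DD}{\mathcal D}
\newcommand{\ep}{\epsilon}
\newcommand{\bt}{\bar t}
\newcommand{\bz}{\bar z}
\newcommand{\bv}{\bar v}
\newcommand{\bw}{\bar w}
\newcommand{\vac}{|0\rangle}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}[section]
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\LARGE\bf On $B$-operators and separation of variables\\[2mm] in $\g$-invariant spin chains}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{6mm}

\begin{abstract}
We study twisted rational spin chains whose $R$-matrix is invariant under a simple Lie algebra $\g$. We prove that Sklyanin's separation of variables is possible only for $\g=\mathfrak{sl}_N$. For the orthogonal, symplectic and exceptional algebras, no rational function of the monodromy matrix entries can serve as Sklyanin's operator, in any finite-dimensional irreducible representation. We also classify the chains of Kirillov--Reshetikhin or evaluation modules whose on-shell Bethe vectors are created by products of polynomial $B$-operators. They are the $\mathfrak{sl}_N$ chains in symmetric powers of the vector representation or of its dual. Both results follow from an invariance under twists of the monodromy matrix, which any such construction is shown to possess.
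\end{abstract}

\section{Introduction}

The two standard solutions of the $\mathfrak{gl}_2$-invariant spin chain rely on one operator $B(u)$. In the Algebraic Bethe Ansatz (ABA) \cite{FST} it creates the eigenvectors of the transfer matrix from a vacuum,
\begin{equation}\label{ABA}
|\Psi\rangle=B(u_1)\dots B(u_n)\vac,
\end{equation}
where the $u_k$ solve the Bethe equations. In Sklyanin's Separation of Variables (SoV) \cite{Skl95} its left eigenvectors form a basis in which the wave functions factorize over the sites,
\begin{equation}\label{SoV}
\langle x_1,\dots,x_L|\Psi\rangle=\prod_{m=1}^L\phi_{x_m}(\theta_m).
\end{equation}
Here $\theta_m$ are the inhomogeneities, and each factor is determined by the transfer matrix eigenvalue at finitely many points $\theta_m+{\rm const}$.

This picture extends to $\mathfrak{gl}_N$. The operator $B(u)$ is then a polynomial in the monodromy matrix entries with shifted arguments \cite{Skl92,Smi,GLS}. Formula \eqref{ABA}, which involves no nesting, was conjectured in \cite{GLS}. For symmetric powers of the vector representation it was proved in \cite{LS} for $N=3$ and in \cite{RV1} for all $N$. Maillet and Niccoli \cite{MN} observed that bases with the property \eqref{SoV} can be generated by the transfer matrices themselves. Ryan and Volin \cite{RV1,RV2} proved that a basis of this kind diagonalizes $B(u)$ for every finite-dimensional irreducible representation of $\mathfrak{gl}_N$ at the sites.

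It is natural to ask for the same construction for other simple Lie algebras $\g$, where Bethe vectors are much more complicated (see e.g. \cite{LPR}). The method of \cite{MN} still produces factorizing bases. What is missing is an operator $B(u)$ expressed through the monodromy matrix. To our knowledge, its existence has remained an open question.

In this paper we answer it. Theorem~\ref{T-SoV} states that Sklyanin's operator does not exist unless $\g=\mathfrak{sl}_N$. We allow arbitrary rational functions of the monodromy matrix entries, with any auxiliary spaces and any shifts of the argument. Theorem~\ref{T-ABA} deals with \eqref{ABA}. There we allow a separate polynomial operator for each type of Bethe roots, and we assume neither commutativity nor diagonalizability. For Kirillov--Reshetikhin and evaluation modules we show that the cases found in \cite{GLS,LS,RV1} are the only ones. In particular, no formula of this type exists for the twisted $\mathfrak{so}_6$ vector chain.

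Our starting point is a result of Belliard and Slavnov \cite{BS}. They proved by ABA that in $\mathfrak{gl}_2$-invariant models the twist $T(u)\to\kappa T(u)\kappa^{-1}$, $\det\kappa=1$, only multiplies the on-shell vector \eqref{ABA} by $\kappa_{11}^{2n}$. We show that an invariance of this type is a necessary consequence of \eqref{ABA} or \eqref{SoV} for any $\g$. To see this, we add to the chain one site with a very large inhomogeneity, which acts on the other sites as an infinitesimal twist. The invariance then leads to conditions on $\g$ that hold only in type $A$.

Two earlier results point in the same direction. Outside type $A$, the Liouville tori of the related classical systems are Prym varieties rather than Jacobians \cite{HM}. Also, the standard dynamical $r$-matrix can be gauged to a constant one only for $\mathfrak{sl}_N$ \cite{BDF,BRT}. This $r$-matrix appears in our computation, and the obstruction of section~\ref{S-SoV} is akin to that of \cite{BDF}. Neither result is used in the proofs.

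The plan is the following. Section~\ref{S-N} fixes the notation, and section~\ref{S-D} describes the chain with a distant site. Separation of variables is treated in section~\ref{S-SoV}. In section~\ref{S-T} we prove the twist invariance of Bethe vectors, and in section~\ref{S-C} we deduce the classification. Two technical proofs are placed in the appendices.

\section{Spin chains and universal operators}\label{S-N}

Let $\g$ be a complex simple Lie algebra of rank $r$, and let $G$ be its simply connected group. We identify a Cartan subalgebra $\h$ with its dual by an invariant form. We choose simple roots $\alpha_1,\dots,\alpha_r$, an orthonormal basis $h_1,\dots,h_r$ of $\h$, and root vectors $e_\eta$ with $(e_\eta,e_{-\eta})=1$. Sums over $\eta$ run over all roots.

Each site carries a finite-dimensional irreducible module $V$ over the Yangian of $\g$, with highest weight $\lambda\ne0$. Its weight spaces are denoted by $V[\mu]$. For every finite-dimensional irreducible auxiliary module $W$ there is a rational $G$-invariant $R$-matrix on $W\otimes V$ \cite{Dr,CP}, with
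\begin{equation}\label{R}
R_W(u)=1+\frac cu\Bigl(\sum_{k=1}^r h_k\otimes h_k+\sum_\eta e_\eta\otimes e_{-\eta}+\sigma_W\Bigr)+O(u^{-2}).
\end{equation}
The number $\sigma_W$ depends on the scalar normalization. We admit all rational normalizations with $R_W(\infty)=1$ and regard the choice as a part of the label $W$.

Fix a twist $K\in\exp\h$ such that $K^\eta\ne1$ for all roots $\eta$. The monodromy and transfer matrices of the chain $\HH=V^{\otimes L}$ are
\begin{equation}
T_W(u)=K\,R_{W,1}(u-\theta_1)\cdots R_{W,L}(u-\theta_L),\qquad \TT_W(u)=\tr_W T_W(u).
\end{equation}
We write $E_\eta$ and $H_k$ for the action of $e_\eta$ and $h_k$ on a chain of any length, and we set $H_0=1$. The transfer matrices commute with each other and with the $H_k$. The vacuum $\vac$ is the highest vector, and $\langle0|$ is the dual weight covector.

The word {\it generic} means outside a set of measure zero. Everything is invariant under a common shift of all arguments and inhomogeneities, so for $L=1$ we take $\theta_1=0$.

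By an {\it expression} we mean a formula made of finitely many entries of the matrices $T_W(z)$ by linear combinations, products and inverses. Its coefficients may depend on $\g$, $V$, $K$ and $c$, but not on $L$ or $\theta_m$. It is {\it polynomial} if it contains no inverses. It is {\it defined} on a given chain if all $R$-matrices in it are finite and all inverses exist. A {\it universal operator} $F(u)$ is an expression whose arguments are $z=u+s$ with constant shifts $s$. Transfer matrices, quantum minors, Gauss coordinates and the operators of \cite{Skl92,GLS} are examples.

For $\kappa\in G$, let $F^\kappa$ be the result of the substitution $T_W\to\kappa T_W\kappa^{-1}$ in $F$. For $y\in\g$ we define derivations of expressions by
\begin{equation}
\ell_yT_W=yT_W,\qquad \rho_yT_W=T_Wy,\qquad \delta_y=\rho_y-\ell_y ,
\end{equation}
and we abbreviate $\delta_{e_\eta}$ to $\delta_\eta$, and so on. Thus $\delta_yF$ is the derivative of $F^{\exp(-sy)}$ at $s=0$. We have $[\delta_y,\delta_{y'}]=\delta_{[y,y']}$ and $\delta_y\TT_W=0$. The $G$-invariance of the $R$-matrices gives
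\begin{equation}\label{inner}
[H_k,F]=\delta_{h_k}F\quad(k\ge1),\qquad [E_\eta,F]=\rho_\eta F-K^\eta\ell_\eta F .
\end{equation}

It remains to recall the Bethe equations. Let $a_j(u)=1+c(\lambda,\alpha_j)/u+\dots$ be the eigenvalues of the Cartan currents on the highest vector of $V$. Let $\bt$ be a finite set of numbers $t$, each with a color $j(t)\in\{1,\dots,r\}$, and put $\alpha_t=\alpha_{j(t)}$. The equations are
\begin{equation}\label{BE}
K^{\alpha_t}\prod_{m=1}^La_{j(t)}(t-\theta_m)=\prod_{t'\in\bt\setminus t}\frac{t-t'+c(\alpha_t,\alpha_{t'})/2}{t-t'-c(\alpha_t,\alpha_{t'})/2},\qquad t\in\bt .
\end{equation}
We call $\nu=\sum_t\alpha_t$ the {\it charge} of $\bt$. A solution is {\it regular} if roots of equal color are distinct, no factor in \eqref{BE} is zero or infinite, and the Jacobian is nonzero.

\section{A distant site}\label{S-D}

We now use a limit of the composite model \cite{IK}. Add to $\HH$ one more site with $\theta_{L+1}=-c/\ep$, where $\ep$ is small. We call $\HH\otimes V$ the long chain. Put
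\begin{equation}
p_\eta=\frac{K^\eta}{K^\eta-1},\qquad \mathsf r=\sum_\eta p_\eta\,E_{-\eta}\otimes E_\eta,\qquad U=e^{\ep\mathsf r}.
\end{equation}
Every operator $A$ on the long chain will be replaced by $U^{-1}AU$, and vectors and covectors are transformed accordingly. This does not affect $\vac$ and $\langle0|$, since $\mathsf r$ annihilates both.

An expression $F$ gives two operators on the long chain. We denote by $\hat F$ its value with the arguments unchanged, and by $\check F$ its value with all arguments shifted by $\theta_{L+1}$.

\begin{prop}\label{P-exp}
If $F$ is defined on $\HH$ (respectively, on one site), then $\hat F$ (respectively, $\check F$) is analytic in its arguments and in $\ep$ near $\ep=0$, and
\begin{align}
\hat F&=F\otimes1+\ep\sum_\eta p_\eta\,\delta_\eta F\otimes E_{-\eta}+\ep\sum_{k=0}^rF_k\otimes H_k+O(\ep^2),\label{near}\\
\check F&=1\otimes F-\ep\sum_\eta p_\eta\,E_{-\eta}\otimes\delta_\eta F+\ep\sum_{k=0}^rH_k\otimes F'_k+O(\ep^2).\label{far}
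\end{align}
Here $F_k=\rho_{h_k}F$ and $F_k'=-\ell_{h_k}F$ for $k\ge1$. The operators $F_0$ and $F_0'$ are obtained from $F$ by the derivations $T_W\mapsto\sigma_WT_W$ and $T_W\mapsto-L\sigma_WT_W$.
\end{prop}

{\sl Proof}. In the first case we expand the last $R$-matrix by \eqref{R}. In the second case we expand the first $L$ ones and move them through $K$. Before conjugation by $U$, the Leibniz rule gives the terms with $H_k$ as stated, together with
\[
\ep\sum_\eta\rho_\eta F\otimes E_{-\eta}\qquad\text{and}\qquad-\ep\sum_\eta E_{-\eta}\otimes K^\eta\ell_\eta F,
\]
respectively. By \eqref{inner},
\[
\rho_\eta F=p_\eta\delta_\eta F+p_{-\eta}[E_\eta,F],\qquad K^\eta\ell_\eta F=p_\eta\delta_\eta F-p_\eta[E_\eta,F].
\]
The commutators add up to $\ep[\mathsf r,F\otimes1]$ and $\ep[\mathsf r,1\otimes F]$. Conjugation by $U$ removes them in both cases.\qed

\begin{lemma}\label{L-W}
Let $\Psi_0+\ep\Psi_1+\dots$ be an analytic family of common eigenvectors of the transfer matrices of the long chain. If $0\ne\Psi_0\in\HH\otimes V[\mu]$, then $\Psi_1\in\HH\otimes V[\mu]$.
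\end{lemma}

{\sl Proof}. By \eqref{far}, the operator $\check\TT_W(z)$ commutes with $1\otimes H_k$ modulo $\ep^2$. Hence a nonzero component of $\Psi_1$ in $\HH\otimes V[\mu']$, $\mu'\ne\mu$, is an eigenvector of all $1\otimes\TT_W(z)$ with the same eigenvalues as $\Psi_0$. Comparing the coefficients of $1/z$, we get $\tr_W\bigl(K(\mu-\mu')\bigr)=0$ for all $W$.

Every dominant weight is the highest weight of some $W$. Therefore all characters of $G$ have zero derivative at $K$ in the direction $\mu-\mu'$. But the Jacobian of the fundamental characters is the Weyl denominator \cite[\S8]{St}, which does not vanish at $K$.\qed

\medskip
Consider now the Bethe roots. Let $\bt$ be a regular solution of charge $\nu$ for $\HH$, and let $\bz$ be a regular solution of charge $\gamma$ for one site. Either set may be empty. We look for a solution of the long chain of the form $\bt(\ep)\cup\{\theta_{L+1}+\bz(\ep)\}$. Its equations are those of the two parts, with the left-hand sides multiplied by
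\begin{equation}\label{factors}
1+\ep(\alpha_t,\lambda-\gamma)+O(\ep^2)\qquad\text{and}\qquad 1+\ep(\alpha_z,\nu-L\lambda)+O(\ep^2),
\end{equation}
respectively. By the implicit function theorem, there is a regular solution analytic in $\ep$ with $\bt(0)=\bt$ and
\begin{equation}\label{shift}
\bz(\ep)=\bz+\ep\,\zeta(\nu-L\lambda)+O(\ep^2).
\end{equation}
The linear map $\zeta$ is the derivative of $\bz$ with respect to $\log K$. It does not depend on $\HH$ or $\bt$.

\section{Separation of variables}\label{S-SoV}

Let $\phi_1(u),\dots,\phi_d(u)$, $d=\dim V$, be universal operators made of transfer matrices only. Following \cite{MN,RV2}, we consider covectors
\begin{equation}\label{basis}
\langle x|=\langle S_L|\,\Phi_x,\qquad \Phi_x=\phi_{x_1}(\theta_1)\cdots\phi_{x_L}(\theta_L),\qquad x_m=1,\dots,d.
\end{equation}
We require that they be defined and form a basis of $\HH^*$ for all $L\ge1$ and generic $\theta$. This is the operator form of \eqref{SoV}.

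We call \eqref{basis} a {\it separated basis} if $\langle S_L|$ is rational in $\theta$ and has the cluster property: for generic $\theta_1,\dots,\theta_L$ and a suitable normalization,
\begin{equation}\label{cluster}
\langle S_{L+1}|\to\langle S_L|\otimes\langle S_1|,\qquad\theta_{L+1}\to\infty .
\end{equation}
Such bases are not special to type $A$. For instance, let $V$ be the vector module of $\mathfrak{so}_N$ or $\mathfrak{sp}_N$, and let $\langle S_1|$ be cyclic for $K$. As in \cite{MN}, take $\langle S_L|=\langle S_1|^{\otimes L}$ and $\phi_a=\TT_V^{\,a-1}$, with $R_V(0)$ proportional to the permutation. We get a basis for $L=1$, and then for all $L$ by proposition~\ref{P-exp}.

A universal operator $B(u)$ is called a {\it Sklyanin operator} if, for all $L$ and generic $\theta$, it is diagonal in a basis of the form \eqref{basis}, and $\langle S_L|$ is, up to a factor, the only solution of
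\begin{equation}\label{ref}
\langle S_L|B(u)=b_0\prod_{m=1}^Lb(u-\theta_m)\,\langle S_L|\qquad\text{for generic }u.
\end{equation}
Here $b_0$ is a constant and $b$ is a rational function with $b(\infty)=1$. One may also take several operators, each satisfying an equation \eqref{ref}, and require only that $\langle S_L|$ be the unique common solution. This changes nothing below.

For evaluation modules of $\mathfrak{sl}_N$ these properties were established in \cite{RV1,RV2}. The eigenvalues of $B(u)$ are then labelled by Gelfand--Tsetlin patterns, and $\langle S_L|$ corresponds to the lowest pattern.

The basis of a Sklyanin operator is always separated. Indeed, \eqref{ref} is a linear system with rational coefficients, so $\langle S_L|$ can be taken rational. Normalize $\langle S_{L+1}|$ to have a finite nonzero limit at $\ep=0$. By proposition~\ref{P-exp}, the limit satisfies \eqref{ref} for $B(u)\otimes1$ and for $1\otimes B(u)$. Uniqueness gives \eqref{cluster}.

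Fix a separated basis. Let $\DD$ be the space of universal operators that are defined and diagonal in this basis for all $L$ and generic $u$, $\theta$. Then
\[
\s=\{y\in\g:\ \delta_y\DD\subset\DD\}
\]
is a Lie subalgebra of $\g$. It consists of the infinitesimal twists that preserve diagonality.

\begin{prop}\label{P-s}
For every separated basis, $\s+\h=\g$.
\end{prop}

{\sl Proof}. Write $\langle a|=\langle S_1|\phi_a$, with $\phi_a=\phi_a(0)$, for the one-site basis. The covectors $\langle x|\otimes\langle a|$ form a basis of the long chain. Hence \eqref{cluster} gives
\[
\langle S_{L+1}|=\bigl(\langle S_L|\otimes\langle S_1|\bigr)(1+\ep M)+O(\ep^2),
\]
where $M$ is a linear combination of the operators $\Phi_x\otimes\phi_a$. In particular, $M$ commutes with these operators and with $1\otimes H_k$.

We expand $\hat\Phi_x$ and $\check\phi_a$ by proposition~\ref{P-exp}. The terms with $\delta_\eta$ are absent, because $\delta_\eta\TT_W=0$. Define operators $X_k$ on $\HH$ and $Y_k$ on $V$ by
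\[
\langle x|X_k=\langle S_L|(\Phi_x)_k,\qquad\langle a|Y_k=\langle S_1|(\phi_a)'_k,\qquad k=0,\dots,r .
\]
For $k\ge1$ the operators $Y_k$ do not depend on $\HH$. The separated basis of the long chain takes the form
\begin{equation}\label{X}
\begin{gathered}
\langle S_{L+1}|\hat\Phi_x\check\phi_a=\bigl(\langle x|\otimes\langle a|\bigr)(1+\ep X)+O(\ep^2),\\
X=X^\circ+\sum_{k=0}^rH_k\otimes Y_k ,
\end{gathered}
\end{equation}
where $X^\circ=M+\sum_kX_k\otimes H_k$ commutes with all $1\otimes H_k$.

Let $F\in\DD$. The operator $\hat F$ is diagonal in the basis \eqref{X}. By \eqref{near}, this implies that
\begin{equation}\label{diag}
[X,F\otimes1]+\sum_\eta p_\eta\,\delta_\eta F\otimes E_{-\eta}+\sum_{k=0}^rF_k\otimes H_k
\end{equation}
is diagonal in the basis $\langle x|\otimes\langle a|$. Fix a root $\eta$ and apply to the second tensor factor the functional
\[
\xi_\eta(A)=\tr_V(E_\eta A)/\tr_V(E_\eta E_{-\eta}).
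\]
It vanishes on operators of any weight other than $-\eta$, so it kills the contribution of $X^\circ$ and the last sum in \eqref{diag}. We conclude that
\[
p_\eta\delta_\eta F+\sum_{k=1}^r\xi_\eta(Y_k)[H_k,F]=\delta_{y_\eta}F,\qquad y_\eta=p_\eta e_\eta+\sum_{k=1}^r\xi_\eta(Y_k)h_k,
\]
is diagonal in the basis $\langle x|$. The element $y_\eta$ depends neither on $F$ nor on $\HH$, hence $y_\eta\in\s$. Since $p_\eta\neq0$, these elements span $\g$ modulo $\h$.\qed

\medskip
The next fact is classical. We include its short proof.

\begin{lemma}\label{L-codim}
If $\g$ has a proper subalgebra of codimension at most $r$, then $\g\simeq\mathfrak{sl}_{r+1}$.
\end{lemma}

{\sl Proof}. The subalgebras of a given dimension form a projective variety. By Borel's fixed point theorem we may assume that our subalgebra is normalized by a Borel subalgebra. Since $\g$ is simple, its normalizer is a proper parabolic subalgebra of codimension at most $r$. Thus some $\alpha_j$ occurs in at most $r$ positive roots. The sums of simple roots along the $r$ paths of the Dynkin diagram that start at $j$ are such roots. So the highest root is one of these sums, which happens only in type $A$.\qed

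\begin{thm}\label{T-SoV}
Let $\g$ be a simple Lie algebra not isomorphic to any $\mathfrak{sl}_N$. Then, for every $V$ and $K$ as in section~\ref{S-N}:

{\rm(i)} there is no Sklyanin operator;

{\rm(ii)} if a separated basis satisfies $\langle x|0\rangle\ne0$ for all $x$, then every $F\in\DD$ acts on each generic chain as a multiple of the identity.
\end{thm}

{\sl Proof}. By proposition~\ref{P-s} and lemma~\ref{L-codim}, $\s=\g$. Hence, for $F\in\DD$, the operator $[H_k,F]=\delta_{h_k}F$ is diagonal. A commutator with a diagonal matrix has zero diagonal entries, so $[H_k,F]=0$.

If $F$ is a Sklyanin operator, then the uniqueness in \eqref{ref} shows that $\langle S_1|$ has a definite weight. All $\langle S_1|\phi_a$ have the same weight and cannot span $V^*$. This proves (i).

The vacuum is the only vector of its weight, so it is an eigenvector of $F$. Pairing it with $\langle x|$, we find that all eigenvalues of $F$ equal the vacuum one. This proves (ii).\qed

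\medskip
For $\mathfrak{sl}_N$ the stabilizer of a generic line in $\mathbb C^N$ is complementary to $\h$. This agrees with the fact that Sklyanin's operator is built from a single reference vector \cite{RV2}.

\medskip
{\sl Remark}. The factors in \eqref{SoV} are often written through the Baxter polynomials $Q_j(u)=\prod_{j(t)=j}(u-t)$. Suppose that for generic $\theta$ the joint spectrum of the transfer matrices is simple and is given by regular solutions of \eqref{BE}. Then one may let the eigenvalue of $\phi_a(u)$ depend analytically on finitely many ratios $Q_j(u+s)/Q_j(u+s')$ as well, and the theorem remains true.

Indeed, only the form of $X$ in \eqref{X} has to be checked. By lemma~\ref{L-W}, the eigenvectors of the long chain are $(1+\ep Z)\Psi\otimes\psi+O(\ep^2)$, where $Z$ commutes with $1\otimes H_k$. The operator $X+Z$ is determined by the first variation of the wave function. The variation of the normalization and of the first $L$ factors gives an operator diagonal in $\psi$, which contributes to $X^\circ$. By \eqref{shift}, the variation of the last factor is an affine function of the weight of $\Psi$, with a linear part independent of $\HH$. It gives the sum $\sum_kH_k\otimes Y_k$.

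\section{Twist invariance of Bethe vectors}\label{S-T}

We turn to formula \eqref{ABA}. From now on we assume that the roots of each Drinfeld polynomial of $V$ form a single string, that is,
\begin{equation}\label{string}
a_j(u)=1+\frac{c(\lambda,\alpha_j)}{u-s_j},\qquad j=1,\dots,r,
\end{equation}
with some constants $s_j$. This holds for all Kirillov--Reshetikhin modules and for all evaluation modules of $\mathfrak{sl}_N$.

Let $B_1(u),\dots,B_r(u)$ be polynomial universal operators. For an ordered set $\bt$ we use the shorthand $B(\bt)=\prod_{t\in\bt}B_{j(t)}(t)$. We call the $B_j$ {\it creation operators} if the following holds for all $L$, generic $\theta$ and every regular solution $\bt$ of charge $\nu$. For each ordering of $\bt$, the vector $B(\bt)\vac$ is defined and is a nonzero multiple of one and the same vector $\Psi(\bt)$, which is a common eigenvector of the transfer matrices of weight $L\lambda-\nu$.

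Formula \eqref{ABA} is the case where all $B_j$ but one are equal to $1$. The proofs below need the defining property only for solutions obtained by attaching distant sites one after another. Completeness of the Bethe ansatz plays no role.

We need some explicit one-site solutions. A {\it probe} is a path $j_1,\dots,j_n$ of distinct nodes of the Dynkin diagram such that $(\lambda,\alpha_{j_1})>0$ and $(\lambda,\alpha_{j_k})=0$ for $k>1$. The empty path is allowed. Put $\gamma_k=\alpha_{j_k}+\dots+\alpha_{j_n}$ and $\gamma=\gamma_1$, and take one Bethe root $z_k$ of each color $j_k$. Multiplying the equations for $z_k,\dots,z_n$, we obtain the equivalent system
\[
K^\gamma a_{j_1}(z_1)=1,\qquad
K^{\gamma_k}=\frac{z_k-z_{k-1}+c(\alpha_{j_k},\alpha_{j_{k-1}})/2}{z_k-z_{k-1}-c(\alpha_{j_k},\alpha_{j_{k-1}})/2},\quad k>1 .
\]
Each $\gamma_k$ is a root, so $K^{\gamma_k}\ne1$. Hence this triangular system has a unique solution $\bz$, and it is regular. We put $\psi=B(\bz)\vac\in V[\lambda-\gamma]$, with some fixed ordering.

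\begin{lemma}\label{L-probe}
For every nonempty probe, $E_\gamma\psi\ne0$. For every $\eta=\pm\alpha_j$ there is a probe with $E_{-\eta}\psi\ne0$.
\end{lemma}

The proof is given in appendix~\ref{A-probe}.

Let $\g$ act on functions on $G$ by $(y\beta)(\kappa)=\frac d{ds}\beta(\kappa e^{sy})|_{s=0}$. The next theorem extends the result of \cite{BS} to arbitrary creation operators.

\begin{thm}\label{T-twist}
Let $B_j$ be creation operators. For generic $\theta$, every regular solution $\bt$ of charge $\nu$, and every $\kappa\in G$,
\begin{equation}\label{twist}
B^\kappa(\bt)\vac=\beta_\nu(\kappa)\,B(\bt)\vac .
\end{equation}
Here $\beta_\nu$ is a regular function on $G$ which depends on the chain and on $\bt$ only through $\nu$. It satisfies
\begin{equation}\label{beta}
h\beta_\nu=(\nu,h)\beta_\nu\quad\text{for }h\in\h,\qquad e_\eta\beta_\nu=0\quad\text{if }(\lambda,\eta)>0 .
\end{equation}
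\end{thm}

{\sl Proof}. Attach a distant site carrying a probe, and put $\mu=\lambda-\gamma$. Let $\bt(\ep)$ and $\bz(\ep)$ be as in section~\ref{S-D}, and let $\bz_0(\ep)$ be the corresponding solution for empty $\bt$. By \eqref{shift}, $\bz(\ep)-\bz_0(\ep)=\ep\zeta(\nu)+O(\ep^2)$. We denote by $\partial_\nu$ the derivative in $\bz$ along $\zeta(\nu)$, and by $\pi_\eta$ the projection of the last site onto $V[\mu-\eta]$. A family of vectors will be called {\it pure} if it lies in $\HH\otimes V[\mu]$ modulo $\ep^2$.

Let $A(\bt)$ and $P(\bz)$ be expressions such that $\check P(\bz_0(\ep))\vac$ is pure. We have
\[
\check P(\bz(\ep))\vac=\check P(\bz_0(\ep))\vac+\ep\,\vac\otimes\partial_\nu P\vac+O(\ep^2).
\]
Acting on this vector by \eqref{near}, we find, modulo $\ep^2$,
\begin{equation}\label{probe}
\pi_\eta\,\hat A(\bt(\ep))\check P(\bz(\ep))\vac
=\ep\Bigl(p_\eta\,\delta_\eta A\vac\otimes E_{-\eta}P\vac+A\vac\otimes\pi_\eta\partial_\nu P\vac\Bigr).
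\end{equation}

We claim that $DB(\bt)\vac\in\mathbb C\Psi(\bt)$ for every product $D$ of the derivations $\delta_{\pm\alpha_j}$. We use induction over the length of $D$, for all chains and solutions at once. Length zero is the definition. Assume the claim up to length $n$, and let $D$ have length $n$. Take $\eta=\pm\alpha_j$ and a probe with $E_{-\eta}\psi\ne0$. By the Leibniz rule,
\begin{equation}\label{Leib}
D\bigl(B(\bt)B(\bz)\bigr)=\sum D'B(\bt)\,D''B(\bz),
\end{equation}
where $D'$ and $D''$ are complementary subwords of $D$.

On the long chain, the vector $\hat B(\bt(\ep))\check B(\bz(\ep))\vac$ is an eigenvector with a nonzero limit in $\HH\otimes V[\mu]$. It is pure by lemma~\ref{L-W}. By the induction assumption, the vector created by \eqref{Leib} is an analytic multiple of it, so it is pure too. For the same reason, each $D''B(\bz)$ satisfies the condition imposed on $P$. Therefore \eqref{probe} gives
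\[
\sum\Bigl(p_\eta\,\delta_\eta D'B(\bt)\vac\otimes E_{-\eta}D''B(\bz)\vac+D'B(\bt)\vac\otimes\pi_\eta\partial_\nu D''B(\bz)\vac\Bigr)=0 .
\]
By the induction assumption, all terms other than $p_\eta\,\delta_\eta DB(\bt)\vac\otimes E_{-\eta}\psi$ belong to $\Psi(\bt)\otimes V$. Hence so does this term, and the claim follows.

The elements $e_{\pm\alpha_j}$ generate $\g$. Thus the regular function $\kappa\mapsto B^\kappa(\bt)\vac$ has zero Taylor series at $\kappa=1$ modulo $\mathbb C\Psi(\bt)$. This proves \eqref{twist} with some regular function $\beta_{\bt}$, $\beta_{\bt}(1)=1$. Moreover,
\[
\delta_y\bigl(B^\kappa(\bt)\bigr)\vac=-(y\beta_{\bt})(\kappa)\,B(\bt)\vac .
\]
Together with \eqref{inner}, this gives the first equation in \eqref{beta}.

We may now use \eqref{probe} with $A=B^\kappa(\bt)$ and $P=B^\kappa(\bz)$, because the twisted vectors are pure as well. For every root $\eta$ and every probe we obtain
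\begin{equation}\label{main}
p_\eta\,(e_\eta\beta_{\bt})\,\beta_{\bz}\,E_{-\eta}\psi=\beta_{\bt}\;\pi_\eta\partial_\nu B^\kappa(\bz)\vac .
\end{equation}
The empty probe gives the second equation in \eqref{beta}. By lemma~\ref{L-probe}, equation \eqref{main} also shows that the logarithmic derivatives of $\beta_{\bt}$ along all $e_{\pm\alpha_j}$ depend only on $\nu$. Hence so does $\beta_{\bt}$.\qed

\section{Classification of creation operators}\label{S-C}

For $\mathfrak{sl}_2$ the factor found in \cite{BS} is $\beta_{\alpha_1}=\kappa_{11}^2$, a perfect square. The following proposition shows that a square factor is always present.

\begin{prop}\label{P-zero}
Let $\gamma$ be the charge of a nonempty probe. Then $e_{-\gamma}\beta_\gamma$ vanishes at every zero of $\beta_\gamma$.
\end{prop}

The proof uses chains of two and three sites and is given in appendix~\ref{A-zero}.

\begin{thm}\label{T-ABA}
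Let $V$ satisfy \eqref{string}. If creation operators exist, then $\g\simeq\mathfrak{sl}_N$ and $V$ is a symmetric power of the vector representation or of its dual.
\end{thm}

{\sl Proof}. We use two standard facts. First, the ring of regular functions on $G$ has unique factorization, and its units are constants \cite{Po}. Second, let $\mathfrak u$ be spanned by the $e_\eta$ with $(\lambda,\eta)>0$. In a finite-dimensional irreducible $\g$-module, the vectors annihilated by $\mathfrak u$ are generated from the highest vector by the $e_{-\alpha_j}$ with $(\lambda,\alpha_j)=0$.

Choose $i$ with $(\lambda,\alpha_i)>0$, and let $\deg\mu$ be the coefficient of $\alpha_i$ in a weight $\mu$. Let $f$ be a nonconstant regular function of weight $\mu$ annihilated by $\mathfrak u$. Projecting $f$ onto a nontrivial irreducible submodule, we get
\begin{equation}\label{deg}
\deg\mu\ge\min_j\deg\omega_j>0,
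\end{equation}
where $\omega_j$ are the fundamental weights. If $(\lambda,\alpha_{i'})>0$ for some $i'\ne i$, then $f=\beta_{\alpha_{i'}}$ contradicts \eqref{deg}. Therefore $\lambda$ is a multiple of $\omega_i$, and every nonempty probe has $\deg\gamma=1$.

By \eqref{beta}, the zero set of $\beta_\gamma$ is invariant under the connected group with Lie algebra $\h+\mathfrak u$, and so are its components. Hence each prime factor $f$ of $\beta_\gamma$ has a weight $\mu_f$ and is annihilated by $\mathfrak u$. In particular $e_\gamma f=0$, so $2(\mu_f,\gamma)/(\gamma,\gamma)$ is a nonnegative integer. These integers, counted with multiplicities, add up to $2$.

If $f$ has multiplicity one, then $f$ divides $e_{-\gamma}f$ by proposition~\ref{P-zero}. The hypersurface $f=0$ is then invariant under the unipotent group $\exp(se_{-\gamma})$. Hence $e_{-\gamma}f=0$ and $(\mu_f,\gamma)=0$. It follows that exactly one prime factor $f$ has $(\mu_f,\gamma)\ne0$, and its multiplicity is two:
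\begin{equation}\label{square}
\beta_\gamma=f^2g,\qquad \gamma=2\mu_f+\mu_g,\qquad(\mu_g,\gamma)=0 .
\end{equation}
In particular, $2\deg\mu_f+\deg\mu_g=1$.

Suppose that $\g$ is not of type $A$. Then all entries of the inverse Cartan matrix are at least $1/2$ \cite[Plates II--IX]{Bou}. By \eqref{deg}, $\deg\mu_f\ge1/2$, so $g$ must be constant. Thus $\gamma/2$ is an integral weight. Apply this to $\gamma=\alpha_i$ and to $\gamma=\alpha_i+\alpha_j$, where $j$ is a neighbor of $i$. We find that both $\alpha_i/2$ and $\alpha_j/2$ are integral. This is impossible, because one of the two Cartan integers of a pair of adjacent nodes equals $-1$.

Suppose finally that $\g=\mathfrak{sl}_N$ and $2\le i\le N-2$. Take $\gamma=\alpha_i=\varepsilon_i-\varepsilon_{i+1}$. By \eqref{square} we can write $\mu_g=\sum_am_a\varepsilon_a$ with $m_i=m_{i+1}=0$. The roots $\varepsilon_a-\varepsilon_{i+1}$ with $a<i$ and $\varepsilon_i-\varepsilon_b$ with $b>i+1$ are roots of $\mathfrak u$, so their pairings with $\mu_g$ are nonnegative. Their pairings with $\gamma$ equal $1$, so by \eqref{square} their pairings with $\mu_g$ are odd. Thus $m_a\ge1$ and $m_b\le-1$, and
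\[
\deg\mu_g=\frac{N-i}N\sum_{a<i}m_a-\frac iN\sum_{b>i+1}m_b\ge\frac{2i(N-i)}N-1\ge1 .
\]
Then $\deg\mu_f\le0$, contrary to \eqref{deg}. Hence $i=1$ or $i=N-1$, and by \eqref{string} the module $V$ is a symmetric power.\qed

\medskip
In the remaining cases the on-shell vectors are indeed given by \eqref{ABA} with Sklyanin's operator \cite{GLS,LS,RV1}, so the list cannot be shortened.

\section*{Conclusion}

We have shown that, among twisted rational spin chains associated with simple Lie algebras, Sklyanin's operator exists only for $\mathfrak{sl}_N$. Factorizing bases can be built for other algebras, but the operators that label them are not universal expressions in the monodromy matrix. We have also found all chains satisfying \eqref{string} for which the nested Bethe ansatz can be replaced by a product of polynomial creation operators. In both problems the twist invariance noticed in \cite{GLS,BS} turned out to be necessary, and it is the source of the restriction on $\g$.

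The hypotheses show what a method for other algebras would have to give up. It could use operators that depend on the length of the chain, or matrix-valued factors in \eqref{SoV}. In the ABA setting, theorem~\ref{T-ABA} does not cover products taken in a prescribed order or containing inverse operators. We have not considered open chains, trigonometric $R$-matrices or superalgebras. The last case is of particular interest, since a construction of the type \eqref{ABA} was proposed for $\mathfrak{su}(1|2)$ in \cite{GL}.

\appendix

\section{Proof of proposition~\ref{P-zero}}\label{A-zero}

Put $P(\bv)=B^\kappa(\bv)$, where $\bv$ is close to the probe solution $\bz$, and write $\langle A\rangle=\langle0|A\vac$. On one site $\langle P(\bz)\rangle=0$, by \eqref{twist}. Taking $L=1$, $\bt=\bz$ and $\eta=-\gamma$ in \eqref{main}, we get
\begin{equation}\label{chi}
\chi(\kappa):=\partial_\gamma\langle P(\bz)\rangle=p_{-\gamma}\,\langle0|E_\gamma|\psi\rangle\,(e_{-\gamma}\beta_\gamma)(\kappa).
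\end{equation}
By lemma~\ref{L-probe}, it suffices to prove that $\beta_\gamma(\kappa)=0$ implies $\chi(\kappa)=0$.

Consider two sites with inhomogeneities $0$ and $-c/\ep$. Proposition~\ref{P-exp} gives
\[
\bigl\langle[\check P(\bw),\hat P(\bv)]\bigr\rangle=\ep\,C(\bv,\bw)+O(\ep^2),
\]
where
\[
C(\bv,\bw)=\sum_\eta p_\eta\Bigl(\langle\delta_\eta P(\bv)\rangle\langle[P(\bw),E_{-\eta}]\rangle+\langle[P(\bv),E_{-\eta}]\rangle\langle\delta_\eta P(\bw)\rangle\Bigr).
\]
The other terms drop out because $\langle[H_k,P]\rangle=0$. The function $C$ is symmetric. Hence, at $\bv=\bw=\bz$, its derivatives along $\zeta(\gamma)$ in $\bv$ and in $\bw$ coincide. We denote their value by $C'(\kappa)$.

Let $(\bv,\bw)$ now be the solution with a probe at each site, where $\bw$ is measured from $\theta_2$. Let $\bv_0$ and $\bw_0$ be the solutions with a probe only at the first or only at the second site. By \eqref{factors},
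\[
\bv-\bv_0=-\ep\zeta(\gamma)+O(\ep^2),\qquad\bw-\bw_0=\ep\zeta(\gamma)+O(\ep^2).
\]
By \eqref{twist}, $\langle\check P(\bw)\hat P(\bv)\rangle=0$ for every $\kappa$. If $\beta_\gamma(\kappa)=0$, then also $\hat P(\bv_0)\vac=\check P(\bw_0)\vac=0$. In this case
\begin{align*}
0&=\bigl\langle\bigl(\check P(\bw)-\check P(\bw_0)\bigr)\bigl(\hat P(\bv)-\hat P(\bv_0)\bigr)\bigr\rangle+\bigl\langle[\check P(\bw_0),\hat P(\bv)-\hat P(\bv_0)]\bigr\rangle\\
&=-\ep^2\bigl(\chi(\kappa)^2+C'(\kappa)\bigr)+O(\ep^3).
\end{align*}
It remains to show that $C'=0$ identically. This is obvious if the $B_j$ commute. In general we use a third site.

Fix a small generic $\ep$ and assume $\beta_\gamma(\kappa)\ne0$. Regard the two sites as the chain $\HH$, with the solution $\bt=\bv\cup\{\theta_2+\bw\}$. Let
\[
A=P(\theta_2+\bw)P(\bv),\qquad A'=P(\bv)P(\theta_2+\bw).
\]
These are two orderings of $B^\kappa(\bt)$, so $A\vac=qA'\vac$. Both vectors tend to $\beta_\gamma^2\,\psi\otimes\psi$ as $\ep\to0$, hence $q=1+O(\ep)$.

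Attach a third site at $-c/\ep'$. In the next formula the hats and checks refer to this site. The set $\bt$ moves to $\bt_0(\ep')$ if the new site is empty, and to $\bt_1(\ep')$ if it carries the probe $\bz(\ep')$. Comparing the two orderings in each case, we obtain
\[
(\hat A-q_0\hat A')(\bt_0(\ep'))\vac=0,\qquad \check P(\bz(\ep'))\,(\hat A-q_1\hat A')(\bt_1(\ep'))\vac=0 .
\]
The factors $q_0$ and $q_1$ are analytic in $\ep'$ and equal $q$ at $\ep'=0$. Apply $\check P(\bz(\ep'))$ to the first equation and subtract it from the second. In the first order in $\ep'$ we find
\[
\bigl(\nabla A-q\nabla A'+{\rm const}\cdot A'\bigr)\vac\otimes\beta_\gamma\psi=0,
\]
where $\nabla$ is the derivative in $\bt$ along $\frac{d}{d\ep'}(\bt_1-\bt_0)|_{\ep'=0}$. Since $\langle A'\rangle=0$, the vacuum component gives
\begin{equation}\label{third}
\nabla\langle A-A'\rangle+(1-q)\nabla\langle A'\rangle=0 .
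\end{equation}

Now let $\ep\to0$. By \eqref{factors}, the direction of $\nabla$ tends to $-\zeta(\gamma)$ in both $\bv$ and $\bw$. Thus the first term of \eqref{third} is $-2\ep C'+O(\ep^2)$. At $\ep=0$ the function $\langle A'\rangle$ equals $\langle P(\bv)\rangle\langle P(\bw)\rangle$, and both factors vanish at $\bz$. Hence $\nabla\langle A'\rangle=O(\ep)$, and the second term is $O(\ep^2)$. Therefore $C'(\kappa)=0$ whenever $\beta_\gamma(\kappa)\ne0$. Since $C'$ is a regular function on $G$, it vanishes identically.\qed

\section{Proof of lemma~\ref{L-probe}}\label{A-probe}

For a probe $j_1,\dots,j_n$ put $w_0=\vac$ and $w_k=E_{-\alpha_{j_k}}w_{k-1}$. The vector $w_{k-1}$ is annihilated by $E_{\alpha_{j_k}}$, and its weight has a positive scalar product with $\alpha_{j_k}$. By $\mathfrak{sl}_2$ theory, $w_k\ne0$ and $E_{\alpha_{j_k}}w_k\ne0$.

Let us show that $w_n$ spans $V[\lambda-\gamma]$. The module $V$ is spanned by monomials in the Drinfeld generators $x^-_{j,m}$, $m\ge0$, applied to $\vac$, where $x^-_{j,0}\propto E_{-\alpha_j}$ \cite{CP}. Suppose that $\lambda-\mu$ does not contain $\alpha_j$ and that $(\mu,\alpha_j)=0$. Then $\mu-\alpha_j$ is not a weight, because it is a reflection of $\mu+\alpha_j$. Consequently, in a nonzero monomial of weight $\lambda-\gamma$ the colors are applied in the order of the path. So it is enough to check that $x^-_{j_k,m}w_{k-1}\in\mathbb Cw_k$ for all $k$ and $m$.

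For $k=1$, the matrix $\langle0|x^+_{j_1,m'}x^-_{j_1,m}\vac$ is proportional to the Hankel matrix of the coefficients of $a_{j_1}(u)-1$. By \eqref{string} it has rank one. Since $V$ is irreducible, the vectors $x^-_{j_1,m}\vac$ span a line. For $k>1$, set $i=j_{k-1}$, $j=j_k$ and apply the relation
\[
[x^-_{j,m+1},x^-_{i,0}]-[x^-_{j,m},x^-_{i,1}]=-\frac c2(\alpha_i,\alpha_j)\bigl(x^-_{j,m}x^-_{i,0}+x^-_{i,0}x^-_{j,m}\bigr)
\]
to $w_{k-2}$, which is annihilated by all $x^-_{j,m}$. By induction over $k$, the vector $x^-_{j,m+1}w_{k-1}$ is a multiple of $x^-_{j,m}w_{k-1}$, as required.

Thus $\psi$ is proportional to $w_n$. For a nonempty probe $(\lambda,\gamma)>0$, so $\psi$ is also proportional to $E_{-\gamma}\vac$, and $E_\gamma\psi\ne0$. Given $j$, take a shortest path to $j$ from the set of nodes $i$ with $(\lambda,\alpha_i)>0$. This probe has $E_{\alpha_j}\psi\ne0$. The same path without its last node is a probe with $E_{-\alpha_j}\psi\ne0$.\qed

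\end{document}
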